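\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Point charges with less mystery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gabrielov, Novikov and Shapiro bounded the number of equilibrium points of
$l$ point charges independently of the dimension and of the exponent in the
force law, and obtained the bound $12$ for three charges. We give a short,
self-contained proof of both statements. For three charges it yields the sharp
bound $4$, for all signs and all exponents. We also derive their asymptotic
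count in terms of the Voronoi diagram from the implicit function theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Place charges $\zeta_1,\dots,\zeta_l$ of arbitrary signs at distinct points
$c_1,\dots,c_l$ of $\RR^n$. For $\alpha\ge0$ their potential is
\begin{equation}\label{pot}
V(x)=\frac{\zeta_1}{\rho_1^{\alpha}}+\dots+\frac{\zeta_l}{\rho_l^{\alpha}},
\qquad \rho_i=|x-c_i|^2 ,
\end{equation}
and the critical points of $V$ are the equilibria of the field. Ordinary
electrostatics is the case $n=3$, $\alpha=\frac12$. In that case Maxwell
\cite[\S113]{Maxwell} asserted that there are at most $(l-1)^2$ equilibria, and
Morse and Cairns \cite[p.~293]{MorseCairns} asked for the true maximum.
Maxwell's bound is now known to fail for five charges \cite{ABK}.

\begin{notation}
Let $N_l(n,\alpha)$ be the supremum of the number of nondegenerate critical
points of \eqref{pot} over all values and positions of $l$ charges. Degenerate
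critical points may be present, but they are not counted.
\end{notation}

The main result of Gabrielov, Novikov and Shapiro \cite[Theorem~1.5]{GNS}
consists of the two inequalities
\[
N_l(n,\alpha)\le 4^{l^2}(3l)^{2l},\qquad N_3(n,\alpha)\le 12,
\]
stated there for configurations without degenerate critical points. Both are
contained in the following theorem.

\begin{theorem}\label{th:main}
Let $n\ge1$ and $\alpha\ge0$.

a) For every $l$ one has $N_l(n,\alpha)\le 2^{l^2/2}(3l^2)^{l}$.

b) For three charges one has $N_3(n,\alpha)\le 4$.
\end{theorem}

\noindent{\it Remark.} Part b) is sharp whenever $n\ge2$ and $\alpha>0$, see
\S\ref{ssec:count}.

\medskip
\noindent{\it Remark.} The proof of b) runs as follows. By an index count it is
enough to show that $V$ has at most one local extremum in the plane of the
charges. For positive charges we show a little more: after the charges are
increased, no local minimum can appear elsewhere at the old level
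(Proposition~\ref{pr:key}). An inversion centred at the charge of exceptional
sign reduces the case of mixed signs to this same statement.

\subsection{Voronoi diagrams and large exponents}

The same method of writing the equilibrium equations gives a brief proof of the
asymptotic theorem of \cite[\S1.1]{GNS}. It is not needed for
Theorem~\ref{th:main}.

A \textbf{Voronoi cell} $S$ is the set of all points of $\RR^n$ having a given
set $\{c_i:i\in I\}$ of nearest charges. Fix an affine subspace
$L\subseteq\RR^n$, possibly $\RR^n$ itself. Let $\hat c_i$ be the orthogonal
projection of $c_i$ to $L$, and let $H_S$ be the convex hull of
$\{\hat c_i:i\in I\}$. The cell $S$ is \textbf{effective} (with respect to $L$)
if it meets $H_S$. We call $L$ \textbf{generic} if every cell $S$ that meets $L$
is transversal to $L$, has codimension $|I|-1$, and avoids the relative boundary
of $H_S$.

\begin{theorem}[\cite{GNS}]\label{th:asymp}
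Let the charges be positive and let $L$ be generic. For all sufficiently large
$\alpha$, the critical points of $V|_L$ correspond bijectively to the effective
cells, the open cells of charges lying in $L$ being omitted. The point
corresponding to $S$ is nondegenerate and has Morse index $\dim(S\cap L)$.
\end{theorem}

\noindent{\it Remark.} For $L=\RR^n$ one gets exactly the effective cells of
positive codimension. For smaller $L$, an effective open cell of a charge outside
$L$ gives a local maximum. Such cells are left out of the statement in
\cite{GNS}, but they are accounted for in its proof.

\subsubsection*{Existing literature and credits}
In \cite{GNS} the general bound is deduced from Khovanskii's theorem on
quasipolynomials. The bound $12$ comes from two applications of the
Rolle--Khovanskii theorem, a reduction of Newton polygons, the
Bernstein--Kushnirenko theorem and a count of multiplicities of spurious roots.
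For positive charges this method was refined in \cite{GNNS} to give $6$. Tsai
\cite{Tsai} obtained $4$ for Coulomb charges of equal magnitude. According to the
introduction of \cite{MC}, Kintali and Uyar have obtained $4$ for Coulomb charges
of arbitrary signs; we have not consulted their proofs. For many Coulomb charges
in $\RR^3$, bounds much smaller than a) are given in \cite{Zolotov,EFO,EP}.

The closest work is that of Moran and Cordella \cite{MC}, who prove the bound $4$
for three \emph{positive} charges and every $\alpha>0$. We take from them the
functions $M$ and $P$ of \S\ref{ssec:key}, their relation to $V$, the restriction
to a chord, and the inequality $M^{(4)}<0$. All of this is proved again below.
We do not need their identity between two Hessians, and a contour integral
replaces their moment and log-convexity estimates. The sector argument behind
that integral is standard for complete Bernstein functions, see
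\cite[Chapter~7]{SSV}. What we add is the monotonicity of $M''$ in the charges and
its combination with Kelvin's inversion. As far as we know, the bound $4$ is new
for mixed signs and $\alpha\ne\frac12$. The proof of a) is Khovanskii's method
\cite{Khovanskii}, with logarithms and Jacobians used as in \cite{BS}, carried out
on a compact hypersurface so that no unbounded curves have to be counted.

Section~\ref{sec:proofs} contains all the proofs, and Section~\ref{sec:rems}
lists some questions that they leave open.

\section{Proofs}\label{sec:proofs}

Apart from calculus and Cauchy's theorem we use three classical facts.
\begin{itemize}
\item \emph{Sard's theorem}, also in parametric form: if $F(x,\zeta)$ is a smooth
submersion, then $0$ is a regular value of $F(\cdot,\zeta)$ for almost all
$\zeta$.
\item \emph{B\'ezout's inequality}: the number of nondegenerate common zeros of
$k$ polynomials in $k$ variables is at most the product of their degrees.
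\item \emph{The index formula}: the sum of the indices of the zeros of a vector
field in a planar domain equals its total winding number along the oriented
boundary.
\end{itemize}

If $\alpha=0$ or $l=1$, there are no nondegenerate critical points. So let
$\alpha>0$ and $l\ge2$. With $m_i=\zeta_i\rho_i^{-\alpha-1}$ and $m=\sum m_i$ we
have
\begin{equation}\label{der}
\nabla V=-2\alpha\sum_i m_i(x-c_i),\qquad
\Hess V=2\alpha\bigl(2(\alpha+1)A-m\,\mathrm{Id}\bigr),
\end{equation}
where $A=\sum_i (m_i/\rho_i)(x-c_i)(x-c_i)^T$. Suppose that the charges are
nonzero and the $c_i$ are affinely independent. Then $m\ne0$ at each critical
point, since otherwise $\sum m_ic_i=0$ would be an affine dependence. Thus the
critical points are the solutions of
\begin{equation}\label{bary}
x=\sum_i\frac{m_i}{m}\,c_i .
\end{equation}

\subsection{Reduction to a simplex}

\begin{lemma}\label{lm:simplex}
Suppose that a potential of $l$ charges in $\RR^n$ has at least $N$ nondegenerate
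critical points. Then so does a potential, with the same $\alpha$, of $l$ nonzero
charges at the vertices of a simplex in $\RR^{l-1}$. One may also require that
$\sum\zeta_i\ne0$ and that all critical points be nondegenerate.
\end{lemma}

\begin{proof}
Nondegenerate critical points survive small changes of the $\zeta_i$ and $c_i$.

If $n>l-1$, make the charges nonzero and the $c_i$ affinely independent. By
\eqref{bary} the critical points lie in the affine span of the $c_i$. By
\eqref{der} the Hessian there splits into a tangential and a normal block. So we
may restrict $V$ to the span.

If $n\le l-1$, make the $c_i$ span $\RR^n$ affinely. At each $x$ the linear map
$\zeta\mapsto(\nabla V,m)\in\RR^{n+1}$ is then onto. Apply Sard's theorem to
$\nabla V$ and to $(\nabla V,m)$. For almost all $\zeta$, every critical point is
nondegenerate and has $m\ne0$; also $\zeta_i\neq0$ and $\sum\zeta_i\ne0$. This
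settles the case $n=l-1$. If $n<l-1$, regard the charges as lying in
$\RR^{l-1}$. The critical points remain nondegenerate, because the new block of
the Hessian is $-2\alpha m\,\mathrm{Id}$, and we are in the case $n=l-1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}.a}

\begin{lemma}[Rolle--Khovanskii step]\label{lm:rolle}
Let $f_0,\dots,f_k$ be smooth functions on an open subset of $\RR^{k+1}$ with at
least $K$ nondegenerate common zeros. Suppose that $\{f_0=\eps\}$ is compact for
all small $|\eps|$. Let $J$ be their Jacobian multiplied by a nowhere vanishing
smooth function, and let $1\le j\le k$. Then, after replacing $f_j$ by $J$ and
adding suitable arbitrarily small constants to the functions, there are again at
least $K$ nondegenerate common zeros.
\end{lemma}

\begin{proof}
Add small constants so that $0$ is a regular value both of the whole system and
of the system without $f_j$. The latter defines a finite union $C$ of circles, on
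which $f_j$ has at least $K$ zeros, all simple. On $C$ the function $J$ is the
derivative of $f_j$ along a nowhere vanishing tangent field. Hence it has opposite
signs at consecutive zeros of $f_j$ on each circle. If $\eps$ is a small regular
value of $J|_C$, then $J-\eps$ has a simple zero between any two consecutive
zeros of $f_j$.
\end{proof}

Take a configuration as in Lemma~\ref{lm:simplex}, with at least $N$ critical
points. Let $\lambda_1(x),\dots,\lambda_l(x)$ be the barycentric coordinates of
$x$. On the set $U=\{\lambda_1\cdots\lambda_l\ne0\}$, which contains none of the
$c_i$, put
\[
h_i=\frac{\lambda_i}{m_i}=\frac{\lambda_i\rho_i^{\alpha+1}}{\zeta_i},
\qquad f_i=\log\left|\frac{h_i}{h_l}\right| .
\]
By \eqref{bary}, each critical point lies in $U$ and has $h_1=\dots=h_l$. Since
$\sum\lambda_i(x-c_i)=0$, near such a point
\[
\nabla V=-\frac{2\alpha}{h_l}\sum_{i<l}\lambda_i\,(e^{-f_i}-1)(x-c_i).
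\]
So a vector annihilated by $df_1,\dots,df_{l-1}$ lies in the kernel of $\Hess V$.
Therefore our $N$ points are nondegenerate solutions of $f_1=\dots=f_{l-1}=0$.

Introduce one more variable $t$ and the polynomial
\[
f_0=(R-|x|^2-t^2)\,\lambda_1^2\cdots\lambda_l^2-1
\]
of degree $2l+2$. For $|\eps|<1$ the set $\{f_0=\eps\}$ is a compact subset of
$U\times\RR$. For large $R$ each of our points gives two nondegenerate solutions
$(x,\pm t)$ of $f_0=\dots=f_{l-1}=0$.

Let $D=\prod\lambda_i\rho_i$. For $i\ge1$ the form $D\,df_i$ has polynomial
coefficients of degree less than $3l$. Give these $f_i$ the weight $3l$, and give
a polynomial its degree as weight. Apply Lemma~\ref{lm:rolle} for
$j=1,\dots,l-1$ in turn, each time multiplying by $D$ those rows of the Jacobian
matrix that come from the remaining logarithms. Each new function is a
polynomial whose degree is at most the current sum of the weights, so this sum at
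most doubles. It starts at $2l+2+3l(l-1)\le3l^2$. Hence the $j$-th new polynomial
has degree at most $2^{j-1}\cdot3l^2$. The final system is polynomial, and
B\'ezout's inequality gives
\[
2N\le(2l+2)\,(3l^2)^{l-1}\,2^{(l-1)(l-2)/2}\le 2\cdot2^{l^2/2}(3l^2)^l .
\]
This proves Theorem~\ref{th:main}.a. \qed

\subsection{Proof of Theorem \ref{th:main}.b}

\subsubsection{The fourth derivative of a power mean}

\begin{lemma}\label{lm:four}
Let $0<q<1$ and $p_i>0$, and let the real numbers $y_i$ be not all equal. Then
$a_4<0$ in the Taylor expansion
\[
\Bigl(\sum_i p_i(1+sy_i)^q\Bigr)^{1/q}=\sum_{k\ge0}a_ks^k .
\]
\end{lemma}

\begin{proof}
For $\im z\ge0$ put $F(z)=\bigl(\sum p_i(z+y_i)^q\bigr)^{1/q}$, taking arguments
in $[0,\pi]$. Each term of the sum lies in the convex sector
$0\le\arg\le q\pi$. So the sum lies in this sector too, and it does not vanish.
Thus $F$ is continuous for $\im z\ge0$, holomorphic for $\im z>0$, and
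$\im F\ge0$. Moreover, $\im F(t)>0$ on the real interval where the numbers $t+y_i$
take both signs.

For large $|z|$ we have $F(z)=\sum a_kz^{1-k}$. Integrate $z^2F(z)\,dz$ around a
large upper half-disc of radius $R$. On the semicircle the term $a_4\,dz/z$
contributes $i\pi a_4$, and every other term contributes a real number. Taking
imaginary parts in Cauchy's theorem, we get
\[
\pi a_4=-\int_{-R}^{R}t^2\,\im F(t)\,dt<0. \qedhere
\]
\end{proof}

\subsubsection{Comparing two local minima}\label{ssec:key}

\begin{proposition}\label{pr:key}
Let $V$ and $\tilde V$ be the potentials of charges
$0<\zeta_i\le\tilde\zeta_i$ at the vertices $c_i$ of a simplex in $\RR^{l-1}$.
Let $x$ and $\tilde x$ be points of local minimum of $V$ and $\tilde V$
respectively. If $V(x)=\tilde V(\tilde x)$, then $x=\tilde x$.
\end{proposition}

\begin{proof}
Scale the charges so that the common value is $1$, and put
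$q=\alpha/(\alpha+1)$. On the open simplex $\{w_i>0,\ \sum w_i=1\}$ define
\begin{align*}
M(w)&=\Bigl(\sum_i\zeta_i^{1-q}w_i^{q}\Bigr)^{1/q},\\
P(w)&=\min_z\sum_iw_i\rho_i(z)=\sum_iw_i|c_i|^2-\Bigl|\sum_iw_ic_i\Bigr|^2 .
\end{align*}
The minimum is attained at $z=\sum w_ic_i$. Note that $P$ is a quadratic
polynomial which does not depend on the charges. Define $\tilde M$ in the same way
as $M$, using the $\tilde\zeta_i$.

\smallskip
\emph{Step 1: passing from $V$ to $M-P$.} Put $w_i(z)=m_i(z)/m(z)$. Substitution
gives $M(w(z))=V^{1/q}/m$ and $\sum w_i(z)\rho_i(z)=V/m$. For $z$ near $x$ we have
$V(z)\ge1$, and therefore
\[
M(w(z))\ \ge\ \sum_iw_i(z)\rho_i(z)\ \ge\ P(w(z)).
\]
At $z=x$ both inequalities are equalities, the second one by \eqref{bary}.

The map $z\mapsto w(z)$ is a local diffeomorphism at $x$. Indeed, if its
differential kills $u$, then $d\log m_i(u)$ does not depend on $i$. This means
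that $\langle x-c_i,u\rangle=\kappa\rho_i$ for some $\kappa$ and all $i$.
Multiplying by $m_i$ and summing gives $0=\kappa V(x)$, so $\kappa=0$ and $u=0$.

Thus $M-P$ has a local minimum, equal to $0$, at the point $w^0$ formed by the
barycentric coordinates of $x$. In the same way $\tilde M-P$ has a local minimum,
equal to $0$, at the point $w^1$ formed by those of $\tilde x$.

\smallskip
\emph{Step 2: the chord.} Suppose that $x\ne\tilde x$. Restrict all the functions
to the segment $w=w^0+s(w^1-w^0)$, $0\le s\le1$, and put
\[
p_i=\zeta_i^{1-q}w_i^q,\qquad y_i=(w_i^1-w_i^0)/w_i .
\]
The $y_i$ take both signs. At any point $s$ of the segment,
$M(s+\sigma)=\bigl(\sum p_i(1+\sigma y_i)^q\bigr)^{1/q}$. Hence $M^{(4)}<0$ by
Lemma~\ref{lm:four}. Differentiating twice, we also find
\begin{align*}
-M''&=(1-q)M^{1-q}\Bigl(\sum p_iy_i^2-\frac{(\sum p_iy_i)^2}{\sum p_i}\Bigr)\\
&=(1-q)M^{1-q}\,\min_{\kappa\in\RR}\sum p_i(y_i-\kappa)^2 .
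\end{align*}
Both $M$ and the last expression are nondecreasing in each $\zeta_i$. So
$M\le\tilde M$ and $M''\ge\tilde M''$.

Now let $g=M-P$. By Step 1,
\[
g(0)=g'(0)=0,\qquad g''(0)\ge0,\qquad g''(1)\ge(\tilde M-P)''(1)\ge0 .
\]
Since $g^{(4)}=M^{(4)}<0$, the function $g''$ is strictly concave, hence positive
on $(0,1)$. It follows that $g(1)>0$. But $g(1)\le(\tilde M-P)(1)=0$, a
contradiction.
\end{proof}

\subsubsection{Extrema of three charges}

\begin{lemma}\label{lm:one}
The potential of three nonzero charges at the vertices of a triangle in $\RR^2$
has at most one nondegenerate local extremum.
\end{lemma}

\begin{proof}
In the plane $\Delta V=4\alpha^2m$. So for positive charges every local extremum
is a minimum. Replacing $V$ by $-V$ and renumbering if necessary, we may assume
that $\zeta_1,\zeta_2>0$.

\smallskip
\emph{The case $\zeta_3>0$.} Let $x$ and $\tilde x$ be local minima with
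$V(x)\ge V(\tilde x)$. Proposition~\ref{pr:key}, applied to $V/V(x)$ and
$V/V(\tilde x)$, gives $x=\tilde x$.

\smallskip
\emph{The case $\zeta_3<0$.} We first show that $V(x)<0$ at a nondegenerate
extremum $x$. Since $\tr A=m$, formula \eqref{der} gives
\[
0<\det\Hess V=4\alpha^2\bigl(4(\alpha+1)^2\det A-(2\alpha+1)m^2\bigr),
\]
so $\det A>0$. Write $A=\sum E_iE_i^T/v_i$, where $E_i=m_i(x-c_i)$ and
$v_i=\zeta_i\rho_i^{-\alpha}$. As $E_1+E_2+E_3=0$, the number
$\delta=\det(E_i,E_j)^2$ is the same for all three pairs $i<j$. By the
Cauchy--Binet formula,
\[
\det A=\sum_{i<j}\frac{\delta}{v_iv_j}=\frac{\delta\,V(x)}{v_1v_2v_3}.
\]
Since $v_1v_2v_3<0$, we get $V(x)<0$.

Now put the origin at $c_3$ and let $z^*=z/|z|^2$. The identity
$|z-c_i|=|z|\,|c_i|\,|z^*-c_i^*|$ for $i=1,2$ gives, for any $\tau>0$,
\begin{equation}\label{kelvin}
|z|^{2\alpha}\bigl(V(z)+\tau\bigr)=W_\tau(z^*)-|\zeta_3| .
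\end{equation}
Here $W_\tau$ is the potential of the three positive charges
$\zeta_1|c_1|^{-2\alpha}$, $\zeta_2|c_2|^{-2\alpha}$, $\tau$ at the noncollinear
points $c_1^*$, $c_2^*$, $0$.

Let $x$ and $\tilde x$ be nondegenerate extrema of $V$, with values $-\tau$ and
$-\tilde\tau$, where $0<\tau\le\tilde\tau$. By \eqref{kelvin}, the points $x^*$
and $\tilde x^*$ are local extrema, hence local minima, of $W_\tau$ and
$W_{\tilde\tau}$ respectively. The value is $|\zeta_3|$ in both cases.
Proposition~\ref{pr:key} gives $x^*=\tilde x^*$.
\end{proof}

\subsubsection{Final count}\label{ssec:count}

By Lemma~\ref{lm:simplex} we may assume that the charges are nonzero and form a
triangle in $\RR^2$, that their sum is nonzero, and that all critical points are
nondegenerate. Near each charge and near infinity, $\nabla V$ is nonzero and
asymptotically radial. So there are finitely many critical points, and
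$\nabla V$ has winding number $1$ on a small circle around each charge and on a
large circle. If there are $e$ extrema and $s$ saddles, the index formula gives
$e-s=1-3$. By Lemma~\ref{lm:one},
\[
e+s=2e+2\le4 .
\]
This proves Theorem~\ref{th:main}.b. \qed

\medskip
\noindent{\it Remark.} For equal positive charges at the vertices of an
equilateral triangle, the Hessian at the centre is $2\alpha^2m\,\mathrm{Id}$.
After a small generic change of the charges we therefore have $e=1$ and four
nondegenerate critical points. They stay nondegenerate in $\RR^n$ because $m>0$.
Hence $N_3(n,\alpha)=4$ for all $n\ge2$ and $\alpha>0$.

\subsection{Proof of Theorem \ref{th:asymp}}

Formulas \eqref{der} hold for $V|_L$ with the vectors $x-c_i$ replaced by
$x-\hat c_i$. So the critical points satisfy $x=\sum w_i\hat c_i$, where
$w_i=m_i/m>0$.

Let $S$ be an effective cell with nearest charges $c_i$, $i\in I$. Let $T$ be the
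span of the differences $\hat c_i-\hat c_j$, $i,j\in I$. The set $S\cap L$ is open
in the subspace of $L$ where the $\rho_i$, $i\in I$, are equal, and the direction
of this subspace is the orthogonal complement $T^\perp$ of $T$ in $L$. By
genericity $\dim T=|I|-1$, so $H_S$ is a simplex. It meets $S$ at a single point
$x^S=\sum_{i\in I}w_i^S\hat c_i$, whose barycentric coordinates $w^S_i$ are all
positive.

\subsubsection{Limits of critical points}\label{ssec:lim}
Take any sequence of critical points with $\alpha\to\infty$. Along a subsequence,
$x$ and $w$ converge. Let $S$ be the cell containing the limit of $x$. Then
$w_i\to0$ for $i\notin I$. Hence $S$ is effective, $x\to x^S$, and $w_i\to w_i^S$
for $i\in I$.

The point $x^S$ is not one of the charges. Indeed, near a charge $c_j\in L$ and for
large $\alpha$, the $j$-th term of the gradient, of size
$2\alpha\zeta_j\rho_j^{-\alpha-1/2}$, exceeds the sum of the others. So $S$ is not
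one of the omitted cells.

\subsubsection{Existence and uniqueness}
Fix an effective cell $S$ that is not omitted, with $1\in I$, say. Put
$\eps=1/(\alpha+1)$, and take $u_i=m_i/m_1$, $i\in I\setminus\{1\}$, as additional
unknowns; let $u_1=1$. The equations of a critical point near $x^S$ become
\begin{gather*}
\log\frac{\rho_i}{\rho_1}+\eps\log\frac{\zeta_1u_i}{\zeta_i}=0,
\qquad i\in I\setminus\{1\},\\
\sum_{i\in I}u_i(x-\hat c_i)+\sum_{i\notin I}\frac{\zeta_i}{\zeta_1}
\Bigl(\frac{\rho_1}{\rho_i}\Bigr)^{1/\eps}(x-\hat c_i)=0 .
\end{gather*}
Since $0<\rho_1<\rho_i$ for $i\notin I$, the last sum extends smoothly by zero to
$\eps\le0$.

For $\eps=0$ the system has the solution $x=x^S$, $u_i=w_i^S/w_1^S$. This solution
is nondegenerate. Indeed, a vector $(\xi,\eta)$ in the kernel of the linearization
satisfies
\[
\xi\in T^\perp,\qquad
\Bigl(\sum_{i\in I}u_i\Bigr)\xi+\sum_{i\in I\setminus\{1\}}\eta_i(x^S-\hat c_i)=0,
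\]
and the vectors $x^S-\hat c_i$, $i\in I\setminus\{1\}$, form a basis of $T$. So
$\xi=0$ and $\eta=0$. By the implicit function theorem there is exactly one nearby
solution for small $\eps$, and it has $x=x^S+O(\eps)$. By \S\ref{ssec:lim}, for
large $\alpha$ there are no critical points other than those so obtained.

\subsubsection{Morse index}
At this critical point the Hessian is a positive multiple of
\[
\frac2\eps\sum_i\frac{w_i}{\rho_i}(x-\hat c_i)(x-\hat c_i)^T-\mathrm{Id}.
\]
On $T$ the sum tends to a positive definite form. On $T^\perp$ it is $O(\eps^2)$,
because $x-\hat c_i\in T+O(\eps)$ for $i\in I$ and the other $w_i$ are
exponentially small. So for small $\eps$ the Hessian is positive definite on $T$
and negative definite on $T^\perp$. It is therefore nondegenerate, of index
$\dim T^\perp=\dim(S\cap L)$. \qed

\section{Remarks and problems}\label{sec:rems}

\noindent{\it Remark 1.} Proposition~\ref{pr:key} holds for a simplex with any
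number of vertices. For $l\ge4$, however, there are saddles of different indices,
and a bound on the extrema no longer controls their number. Is there a similar
comparison principle for saddles?

\medskip
\noindent{\it Remark 2.} Like \cite{GNS}, we count only nondegenerate equilibria.
For three positive charges the degenerate ones are described in \cite{MC}. Does
that description carry over, through \eqref{kelvin}, to noncollinear charges of
mixed signs?

\medskip
\noindent{\it Remark 3.} The factor $2^{l^2/2}$ in Theorem~\ref{th:main}.a comes
only from the doubling of degrees at each Rolle step. Is there a bound of the form
$C^l$ that is independent of both $n$ and $\alpha$?

\end{document}
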